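\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}
\def\ox{\otimes}
\def\M{\mathbb M}
\def\id{\mathsf{id}}
\def\Ad{\mathsf{Ad}}
\def\End{\mathsf{End}}
\def\Spec{\mathsf{Spec}\,}
\def\hit{\rightharpoonup}
\def\cO{\mathcal O}
\def\fg{\mathfrak g}
\def\fk{\mathfrak k}
\def\fp{\mathfrak p}
\def\fm{\mathfrak m}

\begin{document}

\title[Commutative and cocommutative weak multiplier Hopf algebras]
{The structure of commutative and cocommutative weak multiplier Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
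The Cartier--Gabriel--Kostant theorem is extended to algebras without unit.
Over an algebraically closed field of characteristic zero, the cocommutative
multiplier Hopf algebras are shown to be precisely the Hecke algebras of
(suitably general) Harish-Chandra pairs. The cocommutative weak multiplier Hopf
algebras are the direct sums of matrix algebras over them. In any
characteristic, the commutative ones are identified with algebras of compactly
supported functions on groupoid schemes. No involution, integral, topology or
finiteness condition is assumed. The main step is an algebraic counterpart of
van Dantzig's theorem on compact open subgroups.
\end{abstract}
\maketitle

\section*{Introduction}

Hopf algebras are regarded as quantized groups because of two facts. A
\emph{commutative} Hopf algebra is the coordinate ring of an affine group
scheme. A \emph{cocommutative} Hopf algebra over an algebraically closed field
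$k$ of characteristic zero is, by the theorem of Cartier, Gabriel and Kostant, a
smash product $U(\fg)\rtimes kG$ built from a Lie algebra and a group. Nikshych
\cite{Nik} extended the second fact to weak Hopf algebras, where groupoids with
finitely many objects appear (see also \cite{CHWW}). A version for Hopf
algebroids over manifolds is due to Kali\v snik and Mr\v cun \cite{KM}.

\emph{Multiplier Hopf algebras} \cite{VD}, \emph{weak multiplier Hopf algebras}
\cite{VDW} and \emph{weak multiplier bialgebras} \cite{BGL} dispense with the
unit. Their axioms were modelled on infinite discrete groups, groupoids and
categories. But they admit many more classical objects. The convolution algebra
of locally constant, compactly supported functions on a $p$-adic group is a
cocommutative multiplier Hopf algebra. So is the Hecke algebra whose modules are
the $(\fg,K)$-modules of a real reductive group \cite[Chapter~I]{KV}, and so are
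the adelic Hecke algebras that combine the two. This raises the question which
classical objects the multiplier axioms really quantize.

For multiplier Hopf $*$-algebras, the problem of classifying the commutative and
the cocommutative ones was posed by Landstad and Van Daele \cite{LVD}. They
solved it for the dense subalgebras of $C_0(G)$ and $C^*_r(G)$, where $G$ is a
locally compact group. Such a subalgebra exists if and only if $G$ has a compact
open subgroup, and then it is unique. In their work the group, its topology and
its Haar measure are given in advance. An abstract multiplier Hopf algebra comes
with none of these, and it may have no integral. The usual proof of the
Cartier--Gabriel--Kostant theorem is not available either. That proof starts from
the fact that a coalgebra is a union of finite dimensional subcoalgebras, whereas
a multiplier Hopf algebra may have no minimal subcoalgebra at all. The axioms do
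not even visibly provide a non-zero idempotent.

The aim of this paper is to solve the classification problem from the axioms
alone. Over an algebraically closed field of characteristic zero, we prove that
\emph{every cocommutative multiplier Hopf algebra is a Hecke algebra}
$$
H(\fg,G)=\big(U(\fg)\rtimes kG\big)\ox_{U(\fk)\rtimes kK}\ \bigoplus_L\End(L).
$$
Here $G$ is the group of its group-like multipliers and $\fg$ is the Lie algebra
of its primitive multipliers. The new ingredient is a pro-reductive subgroup
$K$ of $G$, with Lie algebra $\fk$ and irreducible representations $L$, which is
unique up to commensurability. Unital Hopf algebras form the case of a trivial
$K$, totally disconnected groups the case $\fg=0$, and algebras with an integral
the case $\fg=\fk$. Every cocommutative weak multiplier Hopf algebra is a direct
sum of matrix algebras over such Hecke algebras. In any characteristic, every
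commutative weak multiplier Hopf algebra is the algebra of compactly supported
functions on a groupoid scheme whose isotropy groups have affine open subgroups.

In Section \ref{sec:prelims} we use the description of the base algebras in
\cite{BGL} to decompose a commutative or cocommutative weak multiplier Hopf
algebra over a set of objects. Section \ref{sec:sub} develops a calculus of
subcoalgebras. The group $K$ is constructed in Section \ref{sec:core}. The
construction begins by minimizing a dimension, an idea taken from
\cite[Lemma~1.2]{LVD}. The continuity and measure arguments used there are
replaced by a lemma on commuting operators. Hecke algebras are introduced in
Section \ref{sec:hecke}, and the cocommutative classification is proven in
Section \ref{sec:cocomm} (Theorems \ref{thm:main} and \ref{thm:weak}). The
commutative case, which is easier, is treated in Section \ref{sec:comm}. We make
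no claim about algebras that are neither commutative nor cocommutative. In
particular, the problem of finding a multiplier Hopf algebra with a non-regular
comultiplication \cite{VDrefl} is left open.

\section{Preliminaries on weak multiplier Hopf algebras and group schemes}
\label{sec:prelims}

Throughout, $k$ is an algebraically closed field. The multiplier algebra of an
algebra $A$ is denoted by $\M(A)$, and the extension of a map to multipliers is
denoted by the same symbol as the map. We say that $A$ has \emph{local units} if
for any finite set of elements $a$ there is $e\in A$, not necessarily idempotent,
with $ea=a=ae$.

By a \emph{weak multiplier Hopf algebra} we mean a regular weak multiplier
bialgebra $(A,\Delta,E,\epsilon)$ in the sense of \cite[Definitions 2.1 and
2.3]{BGL}, with a left and right full comultiplication, which has an antipode $S$
\cite[Theorem 6.8]{BGL}. Omitting summation signs, we write
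\begin{align*}
T_1(a\ox b)&=\Delta(a)(1\ox b)=a_{(1)}\ox a_{(2)}b,\\
T_2(a\ox b)&=(a\ox 1)\Delta(b)=ab_{(1)}\ox b_{(2)}.
\end{align*}
Two of the antipode axioms then read
\begin{equation}\label{eq:antipode}
\begin{aligned}
\Delta(a)(b\ox 1)&=\Delta(ab_{(1)})(1\ox S(b_{(2)})),\\
(1\ox a)\Delta(b)&=(S(a_{(1)})\ox 1)\Delta(a_{(2)}b).
\end{aligned}
\end{equation}
A \emph{multiplier Hopf algebra} is a non-zero one with $E=1$. Equivalently, it
is a non-zero algebra with a non-degenerate product and a coassociative
homomorphism $\Delta:A\to\M(A\ox A)$ for which $T_1$ and $T_2$ are bijections of
$A\ox A$ \cite{VD}. We call $A$ \emph{cocommutative} if
$\Delta^{\mathsf{op}}=\Delta$.

The class just described lies between the regular and the arbitrary weak
multiplier Hopf algebras of \cite{VDW}, see \cite[Section 6]{BGL}. A commutative
or cocommutative $A$ is automatically regular in the sense of \cite{VDW}, so for
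such $A$ the three notions agree. By \cite[Section 4]{VDW}, $A$ then has local
units, and $S$ is an anti-multiplicative and anti-comultiplicative bijection of
$A$. Its inverse is the antipode of the opposite and of the co-opposite
structure, hence $S^2=\id$. (The papers \cite{VD,VDdual,VDW} work over
$\mathbb C$, but the proofs of the results quoted here apply to any field.)

\begin{proposition}\label{prop:objects}
Let $A$ be a commutative or cocommutative weak multiplier Hopf algebra. There are
families $(\lambda_\alpha)_{\alpha\in I}$ and $(\rho_\alpha)_{\alpha\in I}$ of
orthogonal idempotents in $\M(A)$ such that
$E=\sum_\alpha\rho_\alpha\ox\lambda_\alpha$ and $A$ is the direct sum of the
spaces $A_{\alpha\beta}:=\lambda_\alpha A\rho_\beta$. Moreover, the following
hold.
\begin{itemize}
\item[(1)] If $A$ is cocommutative, then $\lambda_\alpha=\rho_\alpha=:1_\alpha$
and $\Delta(1_\alpha)=1_\alpha\ox 1_\alpha$. There are bijections
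$$
T_1:A_{\alpha\beta}\ox A_{\beta\gamma}\to A_{\alpha\beta}\ox A_{\alpha\gamma},
\qquad
T_2:A_{\alpha\beta}\ox A_{\beta\gamma}\to A_{\alpha\gamma}\ox A_{\beta\gamma}.
$$
For $a\in A_{\alpha\beta}$ and $b\in A_{\beta\gamma}$ we have
$\epsilon(ab)=\epsilon(a)\epsilon(b)$ and $ab_{(1)}S(b_{(2)})=\epsilon(b)a$.
\item[(2)] If $A$ is commutative, then there are algebra isomorphisms
$$
T_1:A_{\alpha\gamma}\ox A_{\beta\gamma}\to A_{\alpha\beta}\ox A_{\beta\gamma},
\qquad
T_2:A_{\alpha\beta}\ox A_{\alpha\gamma}\to A_{\alpha\beta}\ox A_{\beta\gamma}.
$$
The counit is multiplicative on $A_{\alpha\alpha}$ and vanishes on
$A_{\alpha\beta}$ for $\alpha\ne\beta$.
\item[(3)] Each $A_{\alpha\alpha}$ is a multiplier Hopf algebra.
\end{itemize}
The inverses of the above bijections are
$T_1^{-1}(a\ox b)=a_{(1)}\ox S(a_{(2)})b$ and
$T_2^{-1}(a\ox b)=aS(b_{(1)})\ox b_{(2)}$.
\end{proposition}

\begin{proof}
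The numbered references in this proof are to \cite{BGL}. Let $B=\sqcap^R(A)$ and
$B'=\sqcap^L(A)$ be the base algebras, and let $\sigma:B'\to B$ be the
anti-isomorphism $\overline\sqcap^L(a)\mapsto\sqcap^R(a)$ of Lemma 4.8. If $A$ is
commutative, then so is $\M(A)$, hence $B$. If $A$ is cocommutative, then $E$ is
flip invariant by its uniqueness, so $\overline\sqcap^L=\sqcap^R$. Then $B'=B$
and $\sigma=\id$, so $B$ is commutative again.

By Proposition 4.3 and Theorem 4.6, $B$ has idempotent local units and its
multiplication has a bimodule section $\delta$. For an idempotent $r\in B$, the
element $\delta(r)$ makes $rB$ a separable algebra, hence a finite product of
copies of $k$. So $B$ has a basis of orthogonal idempotents $\rho_\alpha$, and
$\delta(\rho_\alpha)=\rho_\alpha\ox\rho_\alpha$. Put
$\lambda_\alpha=\sigma^{-1}(\rho_\alpha)$. We have $A=AB=BA=AB'=B'A$ by Lemma
3.7. This gives the decomposition of $A$, and Proposition 4.11 gives the formula
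for $E$. By Theorem 6.8, $T_1$ and $T_2$ restrict to bijections
$$
\bigoplus_\alpha A\rho_\alpha\ox\rho_\alpha A\to
\bigoplus_\alpha\rho_\alpha A\ox\lambda_\alpha A,\qquad
\bigoplus_\alpha A\lambda_\alpha\ox\lambda_\alpha A\to
\bigoplus_\alpha A\rho_\alpha\ox A\lambda_\alpha,
$$
with the stated inverses, and $ab_{(1)}S(b_{(2)})=a\sqcap^L(b)$. By Lemma 3.3
and Proposition 2.6,
$$
\Delta(\lambda_\alpha)=(\lambda_\alpha\ox 1)E,\quad
\Delta(\rho_\alpha)=(1\ox\rho_\alpha)E,\quad
\epsilon(ab)=\sum_\alpha\epsilon(a\rho_\alpha)\epsilon(\lambda_\alpha b).
$$
Assertions (1) and (2) follow by taking components.

The algebra $A_{\alpha\alpha}$ inherits local units, and $T_1,T_2$ restrict to
bijections of its tensor square. Since $\rho_\alpha\neq0$, some
$A_{\gamma\alpha}$ is non-zero. One of the bijections identifies
$A_{\gamma\alpha}\ox A_{\gamma\alpha}$ with
$A_{\gamma\alpha}\ox A_{\alpha\alpha}$, so $A_{\alpha\alpha}\ne 0$. This proves
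(3).
\end{proof}

We need the following facts about affine group schemes, which are not assumed to
be of finite type.

\begin{theorem}\label{thm:quoted}
Let $K$ be an affine group scheme over $k$, with coordinate Hopf algebra
$\cO(K)$.
\begin{itemize}
\item[(1)] \cite{Wi} Every $K$-torsor has a $k$-point. Here a torsor is a
non-empty affine scheme $Z$ with a right action for which $Z\times K\to Z\times
Z$, $(z,\kappa)\mapsto(z,z\kappa)$, is an isomorphism.
\item[(2)] \cite[3.3 and 11.4]{Wa} In characteristic zero, $\cO(K)$ is a directed
union of finitely generated smooth Hopf subalgebras.
\item[(3)] \cite[Theorem 5.1.3]{Sw}, \cite{Su} If $\cO(K)^*$ has a non-zero left
ideal which is a rational module, then $\cO(K)$ has a non-zero integral. In
characteristic zero, $\cO(K)$ is then cosemisimple.
\end{itemize}
\end{theorem}

In characteristic zero, call $K$ \emph{pro-reductive} if $\cO(K)$ is
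cosemisimple. By (1) and (2), $\cO(K)$ is an algebra of functions on the group of
$k$-points, which we also denote by $K$. An \emph{open} subgroup is the preimage
of a closed subgroup of finite index in an algebraic quotient. It is
pro-reductive and has the same Lie algebra $\fk$ as $K$. With $L$ running through
the irreducible rational representations, put
$$
R(K):=\bigoplus_L\End(L)\ \subseteq\ \prod_L\End(L)=\cO(K)^*=\M(R(K)).
$$
This is the cocommutative multiplier Hopf algebra dual to $\cO(K)$
\cite{VDdual}. Its unital modules are the rational representations of $K$. Its
group-like multipliers form $K$, and its primitive multipliers form $\fk$. The
normalized Haar functional $h\in R(K)$ satisfies $rh=\epsilon(r)h=hr$ and
$T_1(r\ox h)=r\ox h$. The map $f\mapsto h(f-)$ is a bijection $\cO(K)\to R(K)$.

\section{Subcoalgebras}\label{sec:sub}

In an ordinary coalgebra, finitely generated subcoalgebras are finite
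dimensional. In the multiplier setting they become finite dimensional only after
multiplication by an element of the algebra. In this section we draw some
consequences of this weaker property. Here $A$ is a cocommutative weak multiplier
Hopf algebra.

Let $A^\circ$ be the space of linear functionals $f$ on $A$ such that $f=f(e-e)$
for some $e\in A$. Thanks to the local units, it is spanned by the functionals
$\omega(b-c)$ with $\omega\in A^*$ and $b,c\in A$, and it restricts onto the dual
of any finite dimensional subspace. Its elements extend to $\M(A)$ by
$f(m):=f(eme)$. They separate the multipliers of $A$, and the functionals
$f\ox f'$ separate those of $A\ox A$. Put
$$
f\hit a:=(\id\ox f)\Delta(a)=(f\ox\id)\Delta(a)\in A,\qquad
ff':=(f\ox f')\Delta .
$$
For $t\in A\ox A$ there is $e\in A$ with $Et=\Delta(e)t$ and $tE=t\Delta(e)$, so
$ff'\in A^\circ$. Thus $A^\circ$ is a commutative algebra, $A$ is an
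$A^\circ$-module, and
\begin{equation}\label{eq:basic}
\begin{gathered}
f(f'\hit a)=(ff')(a)=f'(f\hit a),\\
(f\ox\id)T_1(a\ox b)=(f\hit a)b,\qquad (\id\ox f)T_2(b\ox a)=b(f\hit a).
\end{gathered}
\end{equation}
By Proposition \ref{prop:objects}~(1), $\epsilon(1_\alpha-1_\beta)$ belongs to
$A^\circ$. It acts as the projection onto $A_{\alpha\beta}$.

\begin{definition}
A \emph{subcoalgebra} is an $A^\circ$-submodule $V$ of some $A_{\alpha\beta}$. It
is \emph{bounded} if $Vb$ and $bV$ are finite dimensional for all $b\in A$. The
$A^\circ$-submodule generated by a subset $Y\subseteq A$ is denoted by $[Y]$.
\end{definition}

By \eqref{eq:basic}, $f$ acts as zero on a subcoalgebra $V$ if and only if it
vanishes on $V$ as a functional. So the restrictions to $V$ of the elements of
$A^\circ$ form a commutative algebra $\cO(V)$, with unit $\epsilon|_V$, which
acts faithfully on $V$.

\begin{lemma}\label{lem:sub}
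For subcoalgebras $V\subseteq A_{\alpha\beta}$ and $W\subseteq A_{\beta\gamma}$,
the following hold.
\begin{itemize}
\item[(1)] If $V$ is finitely generated, then it is bounded.
\item[(2)] $T_1(V\ox b)\subseteq V\ox Vb$ for $b\in A$, and
$T_1^{-1}(V\ox c)\subseteq V\ox S(V)c$ for $c\in 1_\alpha A$. Suppose that $Vb$
lies in the span of linearly independent elements $y_1,\dots,y_n$. Choose
$\omega_i\in A^\circ$ with $\omega_i(y_j)=\delta_{ij}$ and put
$\phi_i=\omega_i(-b)$. Then for $v\in V$,
$$
vb=\sum_i\phi_i(v)y_i\qquad\textrm{and}\qquad
T_1(v\ox b)=\sum_i(\phi_i\hit v)\ox y_i .
$$
\item[(3)] $S(V)$ and $VW$ are subcoalgebras. If $W$ is bounded, there is an
algebra map $\nabla:\cO(VW)\to\cO(V)\ox\cO(W)$ with $(\nabla f)(v\ox w)=f(vw)$.
\item[(4)] $V[Y]\subseteq[VY]$ and $[Y]V\subseteq[YV]$ for any subspace
$Y\subseteq A$.
\item[(5)] If $A$ is a multiplier Hopf algebra and $V\ne0$, then $VA=A=AV$. Hence
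$Vb\neq0$ and $bV\neq 0$ for $b\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
(1). By \eqref{eq:basic}, $[a]b$ and $b[a]$ are spanned by legs of the finite
tensors $T_1(a\ox b)$ and $T_2(b\ox a)$.

(2). Applying $\id\ox f$ to $T_1(v\ox b)$ and to $T_1^{-1}(v\ox c)$ gives the
elements $f(-b)\hit v$ and $f(S(-)c)\hit v$ of $V$. Applying $f\ox\id$ gives
$(f\hit v)b$ and $S(f\hit v)c$. This proves the inclusions. The formula for $vb$
is clear. Both sides of the last formula are sent to $(f\hit v)b$ by $f\ox\id$.

(3). We have $f\hit S(v)=S((f\circ S)\hit v)$, so $S(V)$ is a subcoalgebra. For
the rest we may assume that $W$ is bounded, by (1). Given $f\in A^\circ$, choose
$b$ with $f=f(-b)$ and apply (2) to $W$. It yields
$$
f(vw)=\sum_if(vy_i)\phi_i(w),\qquad
f\hit(vw)=\sum_i\big(f(-y_i)\hit v\big)(\phi_i\hit w).
$$
The first formula defines $\nabla f$. The second shows that $VW$ is a
subcoalgebra. Applying $f'$ to it gives $\nabla(f'f)=(\nabla f')(\nabla f)$.

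(4). Applying $f\ox\id$ to the second identity in \eqref{eq:antipode}, we get
$$
v(f\hit y)=f(S(v_{(1)})-)\hit(v_{(2)}y).
$$
For $y\in Y$ this lies in $[VY]$ by (2). The other inclusion follows by applying
$S$.

(5). Since $\epsilon(f\hit v)=f(v)$, there is $v\in V$ with $\epsilon(v)=1$. Then
$b=v_{(1)}S(v_{(2)})b\in VA$ by (2). The same holds for $S(V)$, and applying $S$
gives $A=AV$.
\end{proof}

\begin{lemma}\label{lem:multiplier}
Let $V$ be a bounded subcoalgebra and $\theta$ be a linear functional on
$\cO(V)$. There is a unique $m\in\M(A)$ with $f(m)=\theta(f|_V)$ for all
$f\in A^\circ$. It satisfies $mb\in Vb$ and $bm\in bV$ for $b\in A$, and
$(f\ox f')\Delta(m)=\theta(ff'|_V)$.
\end{lemma}

\begin{proof}
Let $\Sigma\subseteq A$ be finite. The functionals $f(-b)$ and $f(b-)$, for
$f\in A^\circ$ and $b\in\Sigma$, span a finite dimensional subspace of $\cO(V)$.
On this subspace $\theta$ is the evaluation at some $v\in V$. For $b\in\Sigma$
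put $mb:=vb$ and $bm:=bv$. These elements do not depend on $\Sigma$ and $v$,
because $f(vb)=\theta(f(-b))$ and $f(bv)=\theta(f(b-))$. So $m$ is a multiplier,
and it has the stated properties.
\end{proof}

\section{The core}\label{sec:core}

By van Dantzig's theorem, a totally disconnected locally compact group has a
compact open subgroup. Its Hecke algebra therefore contains a direct sum of
matrix algebras which supplies idempotent local units. Our aim in this section is
to find such a subalgebra in any cocommutative multiplier Hopf algebra.

\begin{lemma}\label{lem:pencil}
Let $U$ and $V$ be vector spaces. Let $\phi_1,\dots,\phi_n$ be endomorphisms of
$V$ such that $\sum_ic_i\phi_i$ is injective for every non-zero
$(c_i)\in k^n$. Let $\psi_{ji}$, for $1\le j\le m$ and $1\le i\le n$, be
commuting endomorphisms of $U$. Suppose that the operators
$\sum_i\psi_{ji}\ox\phi_i$ have a common non-zero null vector $\xi\in U\ox V$.
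Then the operators $\psi_{ji}$ have a common non-zero null vector in $U$.
\end{lemma}

\begin{proof}
Write $\xi=\sum_lu_l\ox v_l$ with linearly independent $v_l$. Let $B$ be the
commutative unital algebra generated by the $\psi_{ji}$, and put
$U_0=\sum_lBu_l$. Take a maximal ideal $\fm$ of $B$ containing the annihilator of
$U_0$. It is the kernel of a character $\chi:B\to k$. By Nakayama's lemma there
is a non-zero functional $\ell$ on $U_0$ which vanishes on $\fm U_0$. It cannot
vanish on all the $u_l$, so $v:=(\ell\ox\id)\xi$ is non-zero. The hypothesis
gives $\sum_i\chi(\psi_{ji})\phi_i(v)=0$ for each $j$. Hence all the $\psi_{ji}$
belong to $\fm$.

By the Nullstellensatz, the $\psi_{ji}$ are therefore nilpotent on $U_0$.
Finitely many commuting nilpotent operators on a non-zero space have a common
non-zero null vector.
\end{proof}

\begin{proposition}\label{prop:stable}
In any cocommutative multiplier Hopf algebra $A$, there are a non-zero
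subcoalgebra $W$ and a non-zero finite dimensional subspace $Y$ such that
$WY\subseteq Y$.
\end{proposition}

\begin{proof}
Fix $0\ne b\in A$. Among the non-zero finitely generated subcoalgebras, choose
$V$ so that $Y:=Vb$ has the least dimension. By Lemma \ref{lem:sub}, this
dimension is finite and positive. Take a basis $y_1,\dots,y_n$ of $Y$ and
functionals $\phi_i$ as in Lemma \ref{lem:sub}~(2). Suppose that a non-trivial
linear combination $\phi$ of the $\phi_i$ satisfies $\phi\hit v=0$ for some
$0\neq v\in V$. Then $\phi$ vanishes on $[v]$, so $[v]b$ is a proper subspace of
$Y$, against the choice of $V$. Hence every such $\phi$ acts injectively on $V$.

Take $0\ne v\in V$ and put
$$
\xi:=T_2^{-1}(v\ox v)=vS(v_{(1)})\ox v_{(2)}=\sum_lu_l\ox v_l .
$$
This is a non-zero element of $A\ox V$. We claim that
\begin{equation}\label{eq:inV}
\sum_l(f\hit u_l)(f'\hit v_l)\in V\qquad\textrm{for all }f,f'\in A^\circ .
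\end{equation}
Indeed, applying $\id\ox f$ to the first identity in \eqref{eq:antipode}, we see
that $a\ox a'\mapsto(f\hit a)a'$ is the composite of $T_2$ with
$p\ox q\mapsto f(-S(q))\hit p$. By coassociativity, $T_2$ sends
$\sum_lu_l\ox(f'\hit v_l)$ to $v\ox(f'\hit v)$. So the element in \eqref{eq:inV}
is $f(-S(f'\hit v))\hit v$, which belongs to $V$.

For $\omega\in A^\circ$ vanishing on $Y$, put $\psi_{\omega i}=\omega(-y_i)$.
Multiply \eqref{eq:inV} on the right by $b$ and apply $\omega$. Using
\eqref{eq:basic}, we obtain
$$
0=\sum_{l,i}\psi_{\omega i}(f\hit u_l)\,\phi_i(f'\hit v_l)
=(f\ox f')\sum_{l,i}(\psi_{\omega i}\hit u_l)\ox(\phi_i\hit v_l).
$$
As $f$ and $f'$ are arbitrary, $\sum_i\psi_{\omega i}\ox\phi_i$ annihilates
$\xi$.

Let $U$ be the subcoalgebra generated by the $u_l$. The action of
$\psi_{\omega i}$ on $U$ depends only on the restriction of $\omega$ to the
finite dimensional space $UY$. So finitely many $\omega$ suffice, and Lemma
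\ref{lem:pencil} applies. It gives $0\ne u\in U$ with $\psi_{\omega i}\hit u=0$
for all $\omega$ and $i$. Then every $\omega$ vanishing on $Y$ vanishes on
$[u]Y$. That is, $[u]Y\subseteq Y$.
\end{proof}

\begin{theorem}\label{thm:vD}
Any cocommutative multiplier Hopf algebra $A$ has a bounded subcoalgebra $R$
which is a multiplier Hopf subalgebra and which contains idempotent local units
for $A$.
\end{theorem}

\begin{proof}
Take $Y$ as in Proposition \ref{prop:stable}. Let $R$ be the sum of all
subcoalgebras $W$ with $WY\subseteq Y$. It is non-zero, and it is a subalgebra by
Lemma \ref{lem:sub}~(3). By part (4) of that lemma, $R[Y]\subseteq[Y]$. So the
spaces $[Y]c$, for $c\in A$, are finite dimensional left $R$-modules. Their sum
is $A$ by part (5). Hence $Rb$ is finite dimensional for every $b\in A$.

Let $Z\subseteq A$ be any finite dimensional left $R$-submodule. Take a basis
$z_i$ of $Z$ and $\omega_i\in A^\circ$ with $\omega_i(z_j)=\delta_{ij}$. Put
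$u_{ij}=\omega_i(-z_j)$ and $u'_{ij}=\omega_i(S(-)z_j)$. For $r\in R$,
$$
T_1(r\ox z_j)=\sum_i(u_{ij}\hit r)\ox z_i,\qquad
(\id\ox\omega_i)T_1^{-1}(r\ox z_j)=u'_{ij}\hit r .
$$
Hence $(u'_{ij})$ is a left inverse of the square matrix $(u_{ij})$ over
$\cO(R)$. Since $\cO(R)$ is commutative, $(u_{ij})$ is invertible, and so
$T_1(R\ox Z)=R\ox Z$. Applying $(\epsilon\ox\id)T_1^{-1}$ to this equality gives
$S(R)Z\subseteq Z$.

Taking $Z=Y$ we get $S(R)\subseteq R$. Therefore $S(R)=R$ and $R$ is bounded.
Letting $Z$ run through the finite dimensional left ideals of $R$, we see that
$T_1$ is a bijection of $R\ox R$. So is $T_2$, which is conjugate to $T_1$ by
$a\ox b\mapsto S(b)\ox S(a)$. The product of $R$ is non-degenerate by Lemma
\ref{lem:sub}~(5). Thus $R$ is a multiplier Hopf algebra.

In particular $R$ has local units, and these serve $A=RA=AR$ as well. A local
unit $e\in R$ of a finite set is algebraic, as $Re$ is finite dimensional. Its
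spectral idempotent for the eigenvalue $1$ is a polynomial in $e$ without
constant term, and it is a local unit of the same set.
\end{proof}

From here until the end of Section \ref{sec:cocomm}, \emph{the characteristic of
$k$ is zero}.

\begin{definition}
A \emph{core} of a cocommutative multiplier Hopf algebra $A$ is a pro-reductive
group $K$, together with an embedding of $R(K)$ as a multiplier Hopf subalgebra
of $A$ which contains local units for $A$.
\end{definition}

For a core, $\M(R(K))\subseteq\M(A)$. So $K$ and $\fk$ consist of multipliers of
$A$, and $K$ acts rationally on $A$ from both sides. Moreover $R(K)=[h]$ is a
bounded subcoalgebra with $\cO(R(K))=\cO(K)$.

\begin{theorem}\label{thm:core}
Every cocommutative multiplier Hopf algebra has a core.
\end{theorem}

\begin{proof}
Take $R$ as in Theorem \ref{thm:vD}. By Lemma \ref{lem:sub}~(3), the product of
$R$ transposes to a comultiplication $\nabla$ on the commutative algebra
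$\cO(R)$. The functional $f\mapsto f(1)$ is well defined on $\cO(R)$, since $R$
contains local units for $A$. It is a counit, and $f\mapsto f\circ S$ is an
antipode. So $\cO(R)=\cO(K)$ for an affine group scheme $K$, and $R$ is a
subalgebra of $\cO(K)^*$ which separates the elements of $\cO(K)$.

Let $Z$ be a finite dimensional left ideal of $R$, with $z_i$ and $u_{ij}$ as in
the previous proof. For $\theta\in\cO(K)^*$ and $f\in\cO(K)$,
$$
(\theta z_j)(f)=\theta(f(-z_j))=\sum_i\theta(u_{ij})f(z_i).
$$
So $Z$ is a rational left ideal of $\cO(K)^*$. By Theorem \ref{thm:quoted}~(3),
$K$ is pro-reductive. The finite dimensional left ideals of $\prod_L\End(L)$ lie
in $R(K)$, so $R$ is a left ideal of $R(K)$. As it separates $\cO(K)$, it equals
$R(K)$. The comultiplications agree, since both are dual to the product of
$\cO(K)$.
\end{proof}

\section{Hecke algebras}\label{sec:hecke}

The Hecke algebra of a pair $(\fg,K)$ in \cite[Chapter I]{KV} and the Hecke
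algebra of a totally disconnected group are instances of a single construction.
In this section we describe it and equip it with a comultiplication.

For a pro-reductive group $K$, let $U_K$ be the cocommutative Hopf algebra
$U(\fk)\rtimes kK$. We call a $U_K$-module \emph{rational} if $K$ acts rationally
and $\fk$ acts by the differential of this action. Such modules are the same as
unital $R(K)$-modules, with the same homomorphisms. They are closed under sums,
quotients and tensor products.

\begin{definition}\label{def:pair}
A \emph{Harish-Chandra pair} $(\fg,G)$ is given by
\begin{itemize}
\item a Lie algebra $\fg$ with an action $\Ad$ of a group $G$ by automorphisms,
\item a subgroup $K\subseteq G$ with the structure of a pro-reductive group,
\item an embedding of the Lie algebra $\fk$ of $K$ into $\fg$,
\end{itemize}
such that the following conditions hold.
\begin{itemize}
\item[(i)] Conjugation by any $g\in G$ restricts to an isomorphism of group
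schemes between two open subgroups of $K$, whose differential is $\Ad_g|_\fk$.
\item[(ii)] $\fg=\fk\oplus\fp$ for some rational $U_K$-submodule $\fp$ of the
adjoint module $\fg$.
\end{itemize}
We identify a pair with those obtained by replacing $K$ with an open subgroup.
\end{definition}

For such a pair, put $U=U(\fg)\rtimes kG$ and $R=R(K)$. A
\emph{$(\fg,G)$-module} is a $U$-module which is rational over $U_K$. These
modules form a symmetric monoidal category. The \emph{Hecke algebra} is
$$
H(\fg,G):=U\ox_{U_K}R.
$$

\begin{lemma}\label{lem:rational}
In any $U$-module $N$, the sum $N^{\mathsf{rat}}$ of the rational
$U_K$-submodules is a $U$-submodule.
\end{lemma}

\begin{proof}
Let $Y\subseteq N$ be rational. Then $\fk Y\subseteq Y$, and $\fp Y$ is a
quotient of the rational module $\fp\ox Y$. For $g\in G$, condition (i) shows
that $gY$ is a rational $U_{K'}$-module for some open subgroup $K'$ of $K$. So
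$U_KgY$ is a quotient of the induced module $U_K\ox_{U_{K'}}gY$, which is
rational.
\end{proof}

\begin{proposition}\label{prop:hecke}
For any Harish-Chandra pair, $H=H(\fg,G)$ is a cocommutative multiplier Hopf
algebra with core $K$. Its monoidal category of unital left modules is that of
the $(\fg,G)$-modules. It does not change if $K$ is replaced by an open subgroup.
\end{proposition}

\begin{proof}
\emph{The product.} Let $u\ox r$ act on a $(\fg,G)$-module $M$ by
$m\mapsto u(rm)$. By Lemma \ref{lem:rational}, $H$ is itself a $(\fg,G)$-module,
so this defines a product on $H$. The map $H\to M$, $a\mapsto am$, is $U$-linear,
hence $R$-linear, hence $H$-linear. So the product and the actions are
associative. As $U$ is free over $U_K$, the algebra $R$ embeds in $H$. It
contains local units for $H$.

Conversely, a unital $H$-module is a $(\fg,G)$-module via $um:=(u\ox e)m$, where
$e\in R$ is a central idempotent with $em=m$. Since $H$ acts faithfully on itself,
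we may regard it as the space $UR$ of natural operators on $(\fg,G)$-modules.
Likewise, we regard $H\ox H$ as a space of natural operators on the tensor
products $M\ox N$.

\emph{The antipode.} Let $U$ act on $M^*$ via its antipode and put
$M^\vee=(M^*)^{\mathsf{rat}}$. This is a $(\fg,G)$-module by Lemma
\ref{lem:rational}. It separates the points of $M$, since it contains the dual of
each $K$-isotypic component. For $a=ur$, the transpose of the action of $a$ on
$M^\vee$ is the operator $S(a):=S(r)S(u)$ on $M$. So $S$ is well defined on $H$
and anti-multiplicative. Choose $e\in R$ with $ea=a$. Then
$S(a)=S(a)S(e)\in RUR\subseteq H$. Transposing once more gives $S^2=\id$.

\emph{The comultiplication.} Let $\Delta(a)$ be the operator by which $a$ acts on
$M\ox N$. Then $\Delta$ is multiplicative, and $\Delta(ur)=\Delta(u)\Delta(r)$ in
terms of the comultiplications of $U$ and $R$. Since $R$ contains local units for
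$H$, the operator $T_1(a\ox b)=\Delta(a)(1\ox b)$ lies in $H\ox H$. The map $T_1$
is the composite
$$
(U\ox_{U_K}R)\ox H\to U\ox_{U_K}(R\ox H)\to(U\ox_{U_K}R)\ox H,
$$
where $U_K$ acts diagonally on $R\ox H$. The first map is induced by the
bijection $r\ox b\mapsto r_{(1)}\ox r_{(2)}b$. The second one is
$u\ox(r\ox b)\mapsto(u_{(1)}\ox r)\ox u_{(2)}b$, with inverse
$(u\ox r)\ox b\mapsto u_{(1)}\ox(r\ox S(u_{(2)})b)$. So $T_1$ is bijective.

The submodule $M^\vee\ox N^\vee$ of $(M\ox N)^\vee$ separates $M\ox N$. Hence
transposition gives $(1\ox S(b))\Delta(S(a))=(S\ox S)T_1(a\ox b)$. The flip of
modules is $U$-linear, so $\Delta$ is cocommutative. It follows that $T_2$ is a
bijection of $H\ox H$ too, and that $\Delta(a)$ is a multiplier. Both
$(T_2\ox\id)(\id\ox T_1)$ and $(\id\ox T_1)(T_2\ox\id)$ send $c\ox a\ox b$ to the
action of $a$ on threefold tensor products, multiplied by $c\ox1\ox1$ on the left
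and by $1\ox1\ox b$ on the right. So $\Delta$ is coassociative.

Finally, an open subgroup $K'$ defines the same $(\fg,G)$-modules. Since
$R(K)=kK\cdot R(K')$, it defines the same space of operators $UR(K')=UR(K)$.
\end{proof}

\begin{example}
If $K$ is trivial, then $H(\fg,G)=U(\fg)\rtimes kG$. If $\fg=0$, then $K$ is
profinite and $G$ is an arbitrary totally disconnected locally compact group. The
modules are its smooth representations, and $H(0,G)$ is its usual Hecke algebra.
If $G=K$ is a reductive algebraic group, the modules are the $(\fg,K)$-modules.
Here $\fg$ may be infinite dimensional, as for a Kac--Moody algebra with its
torus. Products of pairs of the last two kinds give the adelic Hecke algebras.
\end{example}

\section{The cocommutative structure theorem}\label{sec:cocomm}

The Cartier--Gabriel--Kostant theorem recovers a Hopf algebra from its group-like
and primitive elements. In the absence of a unit, we look for them first in an
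ordinary coalgebra obtained by dividing out the core. The work consists in
lifting them to multipliers.

For the first two lemmas, let $A$ be a cocommutative weak multiplier Hopf algebra
and let $\alpha,\beta\in I$. Fix a core $K$ of $A_{\beta\beta}$, put $R=R(K)$,
and consider $C:=A_{\alpha\beta}h$. Since $\Delta(h)(1\ox h)=h\ox h$, the formula
$$
\Delta_C(c):=T_1(c\ox h)=\Delta(c)(h\ox h)\in C\ox C
$$
makes $C$ an ordinary cocommutative coalgebra with counit $\epsilon$.

\begin{lemma}\label{lem:generate}
Any subcoalgebra $V\subseteq A_{\alpha\beta}$ is contained in $[Vh]$. In
particular, if $Vh\subseteq kh$ then $V\subseteq R$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sub}~(4), $V\subseteq VR=V[h]\subseteq[Vh]$.
\end{proof}

\begin{lemma}\label{lem:grouplike}
For any group-like element $c\in C$ there is $g\in1_\alpha\M(A)1_\beta$ such that
$$
gh=c,\qquad\Delta(g)=g\ox g,\qquad gS(g)=1_\alpha,\qquad S(g)g=1_\beta .
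$$
\end{lemma}

\begin{proof}
Put $V=[c]$. By \eqref{eq:basic}, $vh=\epsilon(v)c$ for $v\in V$, and so
$T_1(v\ox h)=v\ox c$. Applying $(\epsilon\ox\id)T_1^{-1}$ gives
$S(v)c=\epsilon(v)h$. Hence $S(V)Vh\subseteq kh$, and $S(V)V\subseteq R$ by Lemma
\ref{lem:generate}. Also $V\subseteq VR\subseteq[cR]=V$ by Lemma
\ref{lem:sub}~(4). By Lemma \ref{lem:sub}~(2), $T_1$ therefore restricts to a
bijection $V\ox R\to V\ox V$.

The map $\nabla:\cO(V)\to\cO(V)\ox\cO(K)$ is a right action of $K$ on the
non-empty scheme $\Spec\cO(V)$. Its Galois map
$$
\cO(V)\ox\cO(V)\to\cO(V)\ox\cO(K),\qquad
f\ox f'\mapsto(f\ox1)\nabla f'=(f\ox f')T_1,
$$
is injective because $T_1$ is onto. For $f,f'\in A^\circ$, the functional
$(f\ox f')T_1^{-1}$ sends $v\ox w\in V\ox V$ to $f'(S(f\hit v)w)$. So it lies in
$\cO(V)\ox\cO(V)$ by Lemma \ref{lem:sub}~(3), and the Galois map is surjective
too. Thus $\Spec\cO(V)$ is a $K$-torsor. By Theorem \ref{thm:quoted}~(1),
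$\cO(V)$ has a character.

Lemma \ref{lem:multiplier} turns this character into a multiplier
$g=1_\alpha g1_\beta$ with $\Delta(g)=g\ox g$ and $gh\in Vh=kc$. The restriction
of $\epsilon(1_\alpha-h)$ is the unit of $\cO(V)$, so $\epsilon(gh)=1$ and
$gh=c$. For $b\in A1_\alpha$, Proposition \ref{prop:objects}~(1) gives
$$
b=bc_{(1)}S(c_{(2)})=bgh_{(1)}S(h_{(2)})S(g)=bgS(g).
$$
So $gS(g)=1_\alpha$. The equality $S(g)g=1_\beta$ follows in the same way, with
$S(g)$ in place of $g$ and any element of $A_{\alpha\alpha}$ of counit $1$ in
place of $h$.
\end{proof}

Let now $A$ be a cocommutative multiplier Hopf algebra with core $K$, so that
$C=Ah$. Let $G$ be the group of invertible multipliers $g$ with
$\Delta(g)=g\ox g$. It acts by conjugation on the Lie algebra $\fg$ of
multipliers $x$ with $\Delta(x)=x\ox1+1\ox x$. Put
$$
P:=\{t\in C\ |\ \Delta_C(t)=t\ox h+h\ox t\}.
$$

\begin{lemma}\label{lem:lift}
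The following assertions hold.
\begin{itemize}
\item[(1)] $g\mapsto gh$ induces a bijection from $G/K$ to the set of group-like
elements of $C$.
\item[(2)] $x\mapsto xh$ induces a linear bijection $\fg/\fk\to P$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly $gh$ is group-like and $xh\in P$, and $Kh=\{h\}$ and $\fk h=0$. If
$gh=h$, then $gR$ is a subcoalgebra with $gRh=kh$. So $gR\subseteq R$ by Lemma
\ref{lem:generate}. Every endomorphism of the right $R$-module $R$ is the left
multiplication by an element of $\M(R)$, and $RA=A$. Hence $g\in\M(R)$, that is,
$g\in K$. If $xh=0$, the same argument for the subcoalgebra $xR+R$ gives
$x\in\fk$. So both maps are injective. The first one is surjective by Lemma
\ref{lem:grouplike}.

It remains to lift a non-zero $t\in P$. Put $V=[\{h,t\}]$, so that $R\subseteq V$
and $Vh=kh+kt$. Choose $\tau\in A^\circ$ with $\tau=\tau(-h)$, $\tau(h)=0$ and
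$\tau(t)=1$. Then $\tau\hit t=h$ and $\tau\hit h=0$. So the action of $\tau$ maps
$V$ onto $R$ and annihilates $R$. Its kernel is a subcoalgebra $W$ on which
$\tau$ vanishes. Hence $Wh\subseteq kh$, and $W=R$ by Lemma \ref{lem:generate}.
Thus $\tau$ induces an isomorphism of $A^\circ$-modules $V/R\to R$.

Let $J$ be the kernel of the restriction map $\cO(V)\to\cO(K)$,
$f\mapsto\overline f$. An element of $J$ annihilates $R$, hence also $V/R$. So it
acts as $\tau$ followed by an endomorphism of the cyclic module $R=[h]$, and any
such endomorphism is the action of an element of $A^\circ$. This shows that
$J=\tau\cO(V)$ and $J^2=0$. Let $\fm\subseteq\cO(V)$ be the kernel of
$f\mapsto\overline f(1)$. Then $\tau\notin\fm J$, because $\tau=f\tau$ forces
$\overline f=1$.

We claim that $\tau\notin\fm^2$. Suppose that $\tau=\sum_if_if_i'$ with
$f_i,f_i'\in\fm$. By Theorem \ref{thm:quoted}~(2), the $\overline{f_i}$ and
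$\overline{f'_i}$ lie in a smooth subalgebra $B$ of $\cO(K)$. As $J^2=0$, the
inclusion of $B$ lifts to an algebra map $s:B\to\cO(V)$. Modulo $\fm J$,
$$
\tau\equiv\sum_is(\overline{f_i})\,s(\overline{f'_i})=s(\overline\tau)=0,
$$
a contradiction.

Consequently there is a functional $\theta$ on $\cO(V)$ which vanishes on
$k1+\fm^2$ and has $\theta(\tau)=1$. It is a derivation at $\fm$, so the
corresponding multiplier $x$ of Lemma \ref{lem:multiplier} lies in $\fg$. It
satisfies $xh\in kh+kt$, $\tau(xh)=1$ and $\epsilon(xh)=0$. Hence $xh=t$.
\end{proof}

\begin{proposition}\label{prop:pair}
Together with any core $K$, the above $\fg$ and $G$ constitute a Harish-Chandra
pair. It does not depend on the core.
\end{proposition}

\begin{proof}
Let $K'$ be another core. The orbit $K'h$ spans a finite dimensional space. It
consists of group-like elements of $C$, which are linearly independent, so it is
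finite. The stabilizer of $h$ is $K\cap K'$ by Lemma \ref{lem:lift}~(1). Hence
$K\cap K'$ is open in $K'$, and symmetrically in $K$. In both structures, its
regular functions are the restrictions of the elements of $A^\circ$. So the two
structures agree. A tangent vector at the identity gives the same multiplier in
$\fk$ and in $\fk'$, since $A^\circ$ separates multipliers. This proves the
independence of the core. Taking for $K'$ the core $gKg^{-1}$, it also proves
condition (i) of Definition \ref{def:pair}.

For condition (ii), note that $P$ is a rational $K$-submodule of $A$. By Lemma
\ref{lem:lift}~(2) there is a linear map $s_0:P\to\fg$ with $s_0(t)h=t$. For
$t\in P$ and $\kappa\in K$, put
$m_\kappa=\kappa\,s_0(\kappa^{-1}t)\,\kappa^{-1}\in\fg$. For any $b\in A$, both
$m_\kappa b$ and $bm_\kappa$ are regular functions of $\kappa$ with values in a
finite dimensional space. Applying the Haar functional of $K$ to them, we obtain
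a multiplier $s(t)$.

A multiplier $m$ is primitive if and only if
$$
\Delta(me)(b\ox c)=mb\ox c+b\ox mc\qquad\textrm{whenever }
\Delta(e)(b\ox c)=b\ox c .
$$
These equations are preserved by averaging, so $s(t)\in\fg$. Since
$m_\kappa h=t$, we have $s(t)h=t$. The invariance of the Haar functional gives
$s(\kappa t)b=\kappa s(t)\kappa^{-1}b$. Differentiating this equality of regular
functions, we get $s(yt)=[y,s(t)]$ for $y\in\fk$. So $\fp:=s(P)$ is a rational
$U_K$-submodule of $\fg$, and it is a complement of $\fk$.
\end{proof}

\begin{theorem}\label{thm:main}
Over an algebraically closed field of characteristic zero, there is a bijective
correspondence between the isomorphism classes of
\begin{itemize}
\item Harish-Chandra pairs,
\item and cocommutative multiplier Hopf algebras.
\end{itemize}
It takes $(\fg,G)$ to $H(\fg,G)$. Its inverse takes $A$ to the pair of its
primitive and group-like multipliers.
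\end{theorem}

\begin{proof}
For a pair $(\fg,G)$, choose an ordered basis of $\fp$ and a set of
representatives of $G/K$ containing $1$. Let $D_1\subseteq U(\fg)$ be spanned by
the ordered monomials in this basis, and let $D\subseteq U$ be the sum of the
spaces $gD_1$ over the representatives $g$. Then $D$ is a subcoalgebra of $U$,
and $D_1$ is isomorphic as a coalgebra to the symmetric algebra
$\mathsf{Sym}(\fp)$. By the Poincar\'e--Birkhoff--Witt theorem, $U=D\ox U_K$.
Hence
\begin{equation}\label{eq:normal}
H(\fg,G)\cong D\ox R .
\end{equation}

Let $A$ be a cocommutative multiplier Hopf algebra. Take a core by Theorem
\ref{thm:core}, and the pair of Proposition \ref{prop:pair}. Left multiplication
makes $A$ a $(\fg,G)$-module, and
$$
\Phi:H(\fg,G)\to A,\qquad u\ox r\mapsto ur,
$$
is $U$-linear, hence multiplicative. It is compatible with the comultiplications,
as $\Delta(ur)=\Delta(u)\Delta(r)$ on both sides. We show that it is bijective.

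First we claim that the coalgebra map $D\to C$, $d\mapsto dh$, is bijective.
Since $k$ is algebraically closed, $C$ is the direct sum of the irreducible
components of its group-like elements. Let $C_1$ be the component of $h$. As $G$
acts on $C$ by coalgebra automorphisms, Lemma \ref{lem:lift}~(1) gives
$C=\bigoplus_ggC_1$. So it suffices to consider $D_1\to C_1$. In characteristic
zero, $\mathsf{Sym}(P)$ is the cofree pointed irreducible cocommutative coalgebra
on $P$. Hence there is an injective coalgebra map $C_1\to\mathsf{Sym}(P)$ which
is the identity on $P$ \cite[Chapter XII]{Sw}. The composite
$\mathsf{Sym}(\fp)\cong D_1\to C_1\to\mathsf{Sym}(P)$ is bijective on the
primitive elements by Lemma \ref{lem:lift}~(2). So its associated graded map is
bijective, and the claim follows.

Next, $T_1(dr\ox h)=d_{(1)}r\ox d_{(2)}h$ for $d\in D$ and $r\in R$. Identify $C$
with $D$, and apply the map $a\ox d\mapsto S(d_{(1)})a\ox d_{(2)}$ to this
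element. The result is $r\ox d$. In view of \eqref{eq:normal}, this provides a
left inverse of $\Phi$. The image of $\Phi$ is a subcoalgebra, because
$f\hit(ur)=u_{(1)}\big(f(u_{(2)}-)\hit r\big)$. It contains $C$, and $A=[C]$ by
Lemma \ref{lem:generate}. So $\Phi$ is an isomorphism.

Conversely, start with a pair $(\fg,G)$ and put $H=H(\fg,G)$. Let $(\fg',G')$ be
the pair associated to $H$ and its core $K$. Since $H=UR=RU$, the elements of $U$
are multipliers of $H$. This gives homomorphisms $G\to G'$ and $\fg\to\fg'$ which
are the identity on $K$ and $\fk$. By \eqref{eq:normal}, $Hh\cong D$ as
coalgebras. So the group-like elements of $Hh$ correspond to $G/K$, and the space
$P$ corresponds to $\fg/\fk$. By Lemma \ref{lem:lift}, the induced maps
$G/K\to G'/K$ and $\fg/\fk\to\fg'/\fk$ are therefore bijective. Hence $G=G'$ and
$\fg=\fg'$.
\end{proof}

For a set $J$, the finitely supported $J\times J$ matrices form the span of a
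groupoid, in which the matrix units are group-like. Let $M_J(H)$ denote the
tensor product of this algebra with a multiplier Hopf algebra $H$, with the
factorwise structure maps.

\begin{theorem}\label{thm:weak}
Over an algebraically closed field of characteristic zero, the cocommutative weak
multiplier Hopf algebras are precisely the direct sums
$$
\bigoplus_{n}M_{J_n}\big(H(\fg_n,G_n)\big)
$$
for families of non-empty sets $J_n$ and Harish-Chandra pairs $(\fg_n,G_n)$. The
family is unique up to re-indexing and isomorphism.
\end{theorem}

\begin{proof}
Each summand is a cocommutative weak multiplier Hopf algebra, since the axioms
hold in both tensor factors. So is the direct sum, by \cite[Examples 2.14 and
6.9]{BGL}.

Conversely, decompose $A$ as in Proposition \ref{prop:objects}. If
$A_{\alpha\beta}\ne0$, then the coalgebra $A_{\alpha\beta}h$ is non-zero by Lemma
\ref{lem:generate}. So it has a group-like element, and there is a multiplier $g$
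as in Lemma \ref{lem:grouplike}. It follows that $A_{\alpha\beta}\neq 0$ is an
equivalence relation on $I$, and $A$ is the direct sum of the blocks belonging to
its classes. For a class $J$, fix $\beta\in J$ and choose such a multiplier
$g_\alpha\in1_\alpha\M(A)1_\beta$ for each $\alpha\in J$. Then
$$
M_J(A_{\beta\beta})\to\bigoplus_{\alpha,\gamma\in J}A_{\alpha\gamma},\qquad
e_{\alpha\gamma}\ox a\mapsto g_\alpha aS(g_\gamma),
$$
is an algebra isomorphism compatible with the comultiplications. It remains to
apply Theorem \ref{thm:main} to $A_{\beta\beta}$. Uniqueness follows from that
theorem too, since the $1_\alpha$ are the minimal idempotents of the base
algebra.
\end{proof}

The algebra $H(\fg,G)$ is unital if and only if $R(K)$ is, that is, if and only
if $K$ is finite. Then $K$ can be replaced by the trivial group. So Theorems
\ref{thm:main} and \ref{thm:weak} contain the theorems of
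Cartier--Gabriel--Kostant and of Nikshych. We close this section by locating the
algebras to which the duality theory of \cite{VDdual} applies. Recall that an
\emph{integral} is a non-zero functional $\varphi$ with
$(\id\ox\varphi)\Delta(a)=\varphi(a)1$, that is, with
$\varphi(f\hit a)=f(1)\varphi(a)$.

\begin{corollary}
$H(\fg,G)$ has an integral if and only if $\fg=\fk$.
\end{corollary}

\begin{proof}
If $\fg=\fk$, then $H(\fg,G)$ is the direct sum of the subcoalgebras $gR$, for
$gK\in G/K$. An integral is given by $\varphi(f\hit h)=f(1)$ on $R$ and by zero
on the other summands.

Suppose that $\fp\ne0$ and that $\varphi$ is an integral. On $C\cong D$ it
satisfies $d_{(1)}\varphi(d_{(2)})=\varphi(d)1$. So it vanishes on $gD_1$ for
$g\notin K$. On $D_1\cong\mathsf{Sym}(\fp)$ it vanishes on the range of any
partial derivative, which is all of $D_1$. Hence $\varphi$ vanishes on $C$, and
so on $[C]=H(\fg,G)$. This is a contradiction.
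\end{proof}

\section{The commutative structure theorem}\label{sec:comm}

A commutative Hopf algebra is turned into a group scheme by taking its spectrum.
Without a unit, one first has to split the algebra into unital pieces, and this
again amounts to finding an open subgroup. In this section the characteristic of
$k$ is arbitrary.

Let $Z$ be a disjoint union of affine $k$-schemes $Z_i$. Put
$\cO_c(Z)=\bigoplus_i\cO(Z_i)$. This is the algebra of regular functions
vanishing outside a quasi-compact open and closed subscheme, so it does not
depend on the decomposition. Its multiplier algebra is $\cO(Z)$, and
$\cO_c(Z\times Z')=\cO_c(Z)\ox\cO_c(Z')$. Morphisms $Z'\to Z$ correspond to
algebra maps $\gamma:\cO_c(Z)\to\cO(Z')$ with
$\gamma(\cO_c(Z))\cO_c(Z')=\cO_c(Z')$.

\begin{proposition}\label{prop:commutative}
Let $A$ be a commutative weak multiplier Hopf algebra. Each $A_{\alpha\beta}$ is
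a direct sum of unital algebras. Each $A_{\alpha\alpha}$ contains an idempotent
$p$ with $\epsilon(p)=1$, $S(p)=p$ and $T_1(p\ox p)=p\ox p$.
\end{proposition}

\begin{proof}
Let $\Omega$ be an algebraically closed extension of $k$ whose cardinality
exceeds both $\aleph_0$ and $\dim A$. We use two standard facts. The
Nullstellensatz holds for commutative $\Omega$-algebras of dimension less than
$|\Omega|$: an element killed by all homomorphisms to $\Omega$ is nilpotent. And
for a commutative $k$-algebra $B$, every idempotent of $B\ox\Omega$ lies in $B$,
because connected $k$-schemes remain connected over $\Omega$.

Put $A'=A_{\alpha\alpha}\ox\Omega$. The non-zero $\Omega$-algebra maps
$A'\to\Omega$ form a group $\Gamma$ under convolution, with identity $\epsilon$.
Regard the elements of $A'$ as functions on $\Gamma$. The group acts on $A'$ by
left and by right translations, the latter being $g\hit a=(\id\ox g)\Delta(a)$.
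Fix $a$ with $\epsilon(a)=1$. For a non-nilpotent $b\in A'$, put
$$
\Gamma_b=\{g\in\Gamma\ |\ b(g)\ne0\},\qquad
Y_b=\mathrm{span}\{g\hit a\ |\ g\in\Gamma_b\}.
$$
The space $Y_b$ is finite dimensional, since
$b(g)\,(g\hit a)=(\id\ox g)T_1(a\ox b)$. The translate $b'=b(g^{-1}-)$ has
$\Gamma_{b'}=g\Gamma_b$ and $Y_{b'}=g\hit Y_b$.

As in \cite[Lemma 1.2]{LVD}, choose $b$ so that $Y:=Y_b$ has the least dimension.
After a translation we may assume that $\epsilon\in\Gamma_b$, so that $a\in Y$.
If $g\in\Gamma_b$ and $b'$ is as above, then $bb'$ does not vanish at $g$, and
$Y_{bb'}\subseteq Y\cap(g\hit Y)$. By minimality, $g\hit Y=Y$. So the stabilizer
$\Lambda$ of $Y$ in $\Gamma$ contains $\Gamma_b$.

An ideal of $A'$ without a common zero in $\Gamma$ is all of $A'$, since the
quotient is a nil algebra with local units. This applies to the ideal generated
by the translates $b'$. Each $b'$ vanishes outside a single coset $g\Lambda$.
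Therefore a local unit $e$ of $Y$ is a finite sum of elements which vanish
outside pairwise distinct cosets. For $g\in\Lambda$, the element $g^{-1}\hit a$
of $Y$ has the value $1$ at $g$, so $e(g)=1$. Thus the summand of $e$ belonging
to $\Lambda$ is, as a function, the characteristic function of $\Lambda$. It is
idempotent modulo nilpotents, so it lifts to an idempotent $p$.

Idempotents of $A'$ and of its tensor square are determined by their values on
$\Gamma$ and on $\Gamma\times\Gamma$. As $\Lambda$ is a subgroup, $p$ satisfies
the stated identities. Its translates $p(g^{-1}-)$, for
$g\Lambda\in\Gamma/\Lambda$, are orthogonal idempotents without a common zero. So
they split $A'$ into a direct sum of unital algebras.

If $A_{\alpha\beta}\neq0$, it has local units and so it is not nil. Hence there
is a non-zero algebra map $A_{\alpha\beta}\to\Omega$. The isomorphism
$T_1:A_{\alpha\beta}\ox A_{\alpha\beta}\to A_{\alpha\alpha}\ox A_{\alpha\beta}$
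is linear over the second factor. Changing the base along this map, we get
$A_{\alpha\beta}\ox\Omega\cong A'$. Finally, all the idempotents found in this
way are defined over $k$.
\end{proof}

By a \emph{groupoid scheme} on a set $I$ we mean a family of $k$-schemes
$G_{\alpha\beta}$, for $\alpha,\beta\in I$, with composition morphisms
$G_{\alpha\beta}\times G_{\beta\gamma}\to G_{\alpha\gamma}$, units and inverses
obeying the groupoid axioms. We denote the disjoint union of the
$G_{\alpha\beta}$ by $G$.

\begin{theorem}\label{thm:commutative}
Over an algebraically closed field, $G\mapsto\cO_c(G)$ is a bijective
correspondence between the isomorphism classes of
\begin{itemize}
\item groupoid schemes $G$ which are disjoint unions of affine schemes,
\item and commutative weak multiplier Hopf algebras.
\end{itemize}
Group schemes correspond to multiplier Hopf algebras. Each isotropy group
$G_{\alpha\alpha}$ has an affine open subgroup.
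\end{theorem}

\begin{proof}
Let $G$ be given and put $A=\cO_c(G)$. Let $E$ be the characteristic function of
the open and closed subscheme of composable pairs in $G\times G$. Put
$\Delta(a)(g,g')=a(gg')$ on this subscheme and zero elsewhere. Let $\epsilon(a)$
be the finite sum of the values of $a$ at the units, and put
$S(a)(g)=a(g^{-1})$. The maps $T_1$ and $T_2$ are the pull-backs along
$(g,g')\mapsto(gg',g')$ and $(g,g')\mapsto(g,gg')$, which are isomorphisms
between open and closed subschemes of $G\times G$. So both have the range
$E(A\ox A)$. This gives axioms (i) and (iv) of \cite[Definition 2.1]{BGL},
regularity and fullness. The remaining axioms, including those for the antipode,
are identities between regular functions. They hold on points with values in any
commutative algebra, by the groupoid axioms.

Conversely, let $A$ be a commutative weak multiplier Hopf algebra. By Proposition
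\ref{prop:commutative}, $A_{\alpha\beta}=\cO_c(G_{\alpha\beta})$, where
$G_{\alpha\beta}$ is a disjoint union of affine schemes. By Proposition
\ref{prop:objects}~(2), $\Delta$ defines morphisms
$G_{\alpha\beta}\times G_{\beta\gamma}\to G_{\alpha\gamma}$ and $\epsilon$
defines points of the $G_{\alpha\alpha}$. Coassociativity and counitality say
that the composition is associative and has these points as units. Since $T_1$ is
invertible, $(g,g')\mapsto(gg',g')$ is an isomorphism
$G_{\alpha\beta}\times G_{\beta\gamma}\to G_{\alpha\gamma}\times
G_{\beta\gamma}$. So every arrow has a left inverse, and $G$ is a groupoid
scheme. The two constructions are mutually inverse, and for non-empty $I$ we have
$E=1$ exactly when $I$ is a singleton. The idempotent $p$ of Proposition
\ref{prop:commutative} defines the affine open subgroup
$\Spec(A_{\alpha\alpha}p)$ of $G_{\alpha\alpha}$.
\end{proof}

\begin{thebibliography}{99}

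\bibitem{BGL} G. B\"ohm, J. G\'omez-Torrecillas and E. L\'opez-Centella,
\emph{Weak multiplier bialgebras}, Trans. Amer. Math. Soc. 367 (2015),
8681--8721. Numbering as in arXiv:1306.1466, version of October 2013.

\bibitem{CHWW} F. Calder\'on, H. Huang, E. Wicks and R. Won, \emph{Symmetries of
algebras captured by actions of weak Hopf algebras}, arXiv:2209.11903.

\bibitem{KM} J. Kali\v snik and J. Mr\v cun, \emph{A Cartier--Gabriel--Kostant
structure theorem for Hopf algebroids}, Adv. Math. 232 (2013), 295--310.

\bibitem{KV} A.W. Knapp and D.A. Vogan, \emph{Cohomological Induction and Unitary
Representations}, Princeton University Press, 1995.

\bibitem{LVD} M.B. Landstad and A. Van Daele, \emph{Groups with compact open
subgroups and multiplier Hopf $*$-algebras}, Expo. Math. 26 (2008), 197--217.

\bibitem{Nik} D. Nikshych, \emph{Quantum groupoids, their representation
categories, symmetries of von Neumann factors, and dynamical quantum groups},
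Ph.D. thesis, UCLA, 2001.

\bibitem{Su} J.B. Sullivan, \emph{Affine group schemes with integrals},
J. Algebra 22 (1972), 546--558.

\bibitem{Sw} M.E. Sweedler, \emph{Hopf Algebras}, Benjamin, 1969.

\bibitem{VD} A. Van Daele, \emph{Multiplier Hopf algebras}, Trans. Amer. Math.
Soc. 342 (1994), 917--932.

\bibitem{VDdual} A. Van Daele, \emph{An algebraic framework for group duality},
Adv. Math. 140 (1998), 323--366.

\bibitem{VDrefl} A. Van Daele, \emph{Reflections on coproducts for non-unital
algebras}, arXiv:2402.00476.

\bibitem{VDW} A. Van Daele and S. Wang, \emph{Weak multiplier Hopf algebras I.
The main theory}, J. Reine Angew. Math. 705 (2015), 155--209.

\bibitem{Wa} W.C. Waterhouse, \emph{Introduction to Affine Group Schemes},
Graduate Texts in Mathematics 66, Springer, 1979.

\bibitem{Wi} M. Wibmer, \emph{A remark on torsors under affine group schemes},
Transform. Groups, published online 2022.

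\end{thebibliography}

\end{document}
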